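\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[section]{algorithm}
\usepackage{algpseudocode}
\usepackage{float}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\opt}{\mathit{opt}}

\title{Nearly Tight Inapproximability of Guarding Polygons\\ using a Mobile Watchman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace*{-3em}
\begin{abstract}
The watchman route problem is the mobile form of the art gallery problem. It asks for a shortest closed route from which every point of an $n$-sided polygon is seen. For polygons with holes, Mitchell gave an $\OO(\log^2 n)$-approximation algorithm and an $\Omega(\log n)$ lower bound in 2013. This left open whether the ratio $\OO(\log n)$, which is the right one for vertex guards, can be attained. We show that the second logarithm is needed.
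(i) For every $\epsilon>0$, the problem cannot be approximated within $\log^{2-\epsilon}n$ in polynomial or quasi-polynomial time, unless $\mathrm{NP}\subseteq\mathrm{ZTIME}(n^{\mathrm{polylog}\,n})$. This holds even for a rectangle with disjoint axis-parallel rectangular holes.
(ii) The same bound holds for open routes, for routes with a given starting point, for trees, and for any fixed number of watchmen.
(iii) The ratio $\OO(\log^2 n/\log\log n)$ is attainable for every polygon in quasi-polynomial time.
These results follow by placing the problem, up to constant factors, between the group Steiner problem on trees and the group Steiner problem on planar graphs.
\end{abstract}

\section{Introduction}

\subsection{The art gallery problem and its mobile variant}

An art gallery is modelled by a polygon $P$, possibly with holes, in which two points see each other if the segment joining them lies in $P$. With stationary guards, the aim is to find few points that together see all of $P$. With a single moving guard, called a \emph{watchman}, the aim is to find a short closed route in $P$ whose points together see all of $P$. The latter is the \emph{watchman route problem} of Chin and Ntafos \cite{CN}. This paper studies how well it can be approximated.

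\subsection{Related hardness and approximation results}

Ghosh \cite{Ghosh} obtained the ratio $\OO(\log n)$ for vertex and edge guards by a reduction to Set Cover. For polygons with holes this is optimal, as shown by Eidenbenz, Stamm and Widmayer \cite{ESW}; see also \cite{BGR}. For vertex guards in simple polygons, King and Kirkpatrick \cite{KK} obtained the ratio $\OO(\log\log OPT)$, and Bhattacharya, Ghosh and Pal \cite{BGP} reported constant ratios. For point guards, Bonnet and Miltzow \cite{BM} obtained a logarithmic ratio under assumptions on the input.

A shortest watchman route in a simple polygon can be found in polynomial time \cite{CJN,DELM}. With holes the problem is NP-hard \cite{CN,DT}. Mata and Mitchell \cite{MM} gave an $\OO(\log n)$-approximation for orthogonal polygons with holes under the restricted model of rectangle visibility. For ordinary visibility, Mitchell \cite{Mitchell} gave an $\OO(\log^2n)$-approximation, and showed by a reduction from Set Cover that some ratio $\Omega(\log n)$ is NP-hard. To our knowledge, neither bound has been improved. Recent work on routes for several watchmen is discussed in \cite{BFNRS}.

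\subsection{Our contributions}

We raise the lower bound to $\log^{2-\epsilon}n$ for every $\epsilon>0$, assuming that NP has no Las Vegas algorithms of quasi-polynomial running time (Theorem \ref{thm:hard}). Under this assumption the exponent $2$ in Mitchell's ratio is optimal, and routing a watchman is strictly harder to approximate than Set Cover or vertex guarding. The hard polygons are rectangles with axis-parallel rectangular holes, so the ratio of \cite{MM} does not carry over to ordinary visibility. We also obtain the ratio $\OO(\log^2n/\log\log n)$ in quasi-polynomial time (Theorem \ref{thm:alg}).

The hardness comes from the theorem of Halperin and Krauthgamer \cite{HK} on the group Steiner problem on trees. Our contribution is the geometric reduction, which faces two difficulties. First, the watchman must see the whole polygon, including all branches of the tree that a good solution avoids. Second, every line of sight can also be walked along. The lines of sight that encode the groups cross one another, and so they create shortcuts.

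We deal with both difficulties by stacking many copies of the tree, each in a long flat \emph{storey}. One fixed curve, the \emph{frame}, runs past both ends of all storeys. It sees everything except some tiny niches, one for each group in each storey. The frame is long, but its cost is shared by all storeys. The lines of sight from the niches cross only far from the frame, so each storey must pay separately for any shortcut that it uses. Selecting lines of sight by a screen with pinholes is an idea from \cite{ESW}.

\subsection{Organization of the paper}

Section \ref{sec:prelim} fixes the notation and states the results that we use. Section \ref{sec:build} constructs the polygon, and Section \ref{sec:vis} determines what is visible in it. Section \ref{sec:length} compares watchman routes with group Steiner trees. Section \ref{sec:converse} gives a reduction in the opposite direction. The main theorems appear in Section \ref{sec:final}, and their variants in Section \ref{sec:variants}. Section \ref{sec:end} lists what remains open.

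\section{Preliminary definitions and notations}
\label{sec:prelim}

Polygons are closed sets, so routes and lines of sight may touch the boundary. A \emph{network} is a finite union $\Gamma$ of segments in $P$, and $|\Gamma|$ is the length of this union. The network \emph{guards} $P$ if every point of $P$ is visible from some point of $\Gamma$. A \emph{watchman route} is a closed polygonal curve in $P$ that guards $P$. Traversing every segment twice turns a connected guarding network $\Gamma$ into a watchman route of length $2|\Gamma|$.

An instance of the \emph{group Steiner problem} is a graph with edge lengths, together with vertex sets $S_1,\dots,S_k$ called \emph{groups}. A \emph{group Steiner tree} is a tree in the graph that meets every group, and $\opt$ denotes the least length of such a tree. In the rooted version the tree must also contain a given root. The unrooted version reduces to the rooted one by trying all roots. We use the following two results.

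\begin{theorem}[Halperin and Krauthgamer \cite{HK}]\label{thm:HK}
For every fixed $\epsilon>0$, the group Steiner problem on trees cannot be approximated within $\log^{2-\epsilon}$ of the input size in polynomial time, unless $\mathrm{NP}\subseteq\mathrm{ZTIME}(n^{\mathrm{polylog}\,n})$.
\end{theorem}

Their proof is a gap reduction of quasi-polynomial size, so it excludes quasi-polynomial algorithms as well.

\begin{theorem}[Grandoni, Laekhanukit and Li \cite{GLL}; Ghuge and Nagarajan \cite{GN}]\label{thm:GLL}
The directed Steiner tree problem with $k$ terminals can be approximated within $\OO(\log^2k/\log\log k)$ in quasi-polynomial time. Hence so can the group Steiner problem with $k$ groups.
\end{theorem}

Consider a rooted instance on a tree $T$. Contract the edges of length zero and discard the groups that contain the root; we may assume that some group remains. The \emph{depth} of a point of $T$ is its distance from the root. Let $R$ be the largest distance from the root to a group, and let $T_0$ be the union of one shortest path from the root to each group. Then $R\le\opt\le|T_0|\le kR$. So we may delete all vertices of depth more than $kR$ and divide all lengths by $kR$. After this,
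\begin{equation}\label{eq:norm}
\text{all depths are at most }1,\qquad\text{and}\qquad 1/k\le\opt\le|T_0|\le1 .
\end{equation}
Number the vertices $v_1,\dots,v_N$ in preorder, so that $v_1$ is the root. Let $d_i$ be the depth of $v_i$. For $i\ge2$, let $a_i<d_i$ be the depth of the parent of $v_i$.

\section{Constructing a polygon from a tree}
\label{sec:build}

Put $M=N+k$ and
\[
B=100M,\qquad L=1030M,\qquad X_j=1000M+20j\quad(1\le j\le k),
\]
\[
\rho=\frac1{k^2},\qquad \eta=\frac{\rho}{1000M},\qquad t=\frac{\eta}{100M},\qquad \tau=\frac{t}{10}.
\]

\subsection{A single storey}

A \emph{storey} is the rectangle $[0,L]\times[0,B+2]$ with the interiors of the following rectangles removed (see Figure \ref{fig:storey}).

\begin{description}
\item[Walls.] For $2\le i\le N$, the wall $W_i$ is $[a_i,3]\times[i-1-\tau,\,i-1]$.

\item[Block.] The block is $[0,3]\times[N,\,B-1]$.

\item[Upper screen.] This consists of the pieces of $[0,L]\times[B+1,\,B+1+t]$ that remain after the gaps $X_j-\eta<x<X_j$ are cut out. The closure of the $j$th gap is \emph{niche} $j$. The midpoint $q_j=(X_j,\,B+1+t/2)$ of its right side is the \emph{witness} of $S_j$.

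\item[Lower screen.] This consists of the pieces of $[0,L]\times[B-\tau,\,B]$ that remain after one gap is cut out for each pair $(i,j)$ with $v_i\in S_j$. Let
\[
I_i=[d_i,\,d_i+\rho]\times\{i-1\},
\]
which lies in the relative interior of the top side of $W_i$. The closure of the gap, called \emph{pinhole} $(i,j)$, is the rectangle of height $\tau$ whose top side is the central projection of $I_i$ from $q_j$ onto the line $y=B$.
\end{description}

For $1\le i\le N$, \emph{lane} $i$ is the part of the storey with $x\le3$ and $i-1\le y<i$. We include the points with $x\le 3$ and $y=N$ in lane $N$. Let $z_i$ denote the midpoint of $I_i$.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.85,font=\small]
\fill[gray!55] (0,5.5) rectangle (13,5.95);
\fill[gray!55] (0,2.4) rectangle (3,3.5);
\fill[gray] (0,0.72) rectangle (3,0.8);
\fill[gray] (1.7,1.52) rectangle (3,1.6);
\fill[gray] (0,3.92) rectangle (8.3,4);
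\fill[gray] (8.75,3.92) rectangle (13,4);
\fill[gray] (0,4.8) rectangle (9.9,4.9);
\fill[gray] (10.3,4.8) rectangle (13,4.9);
\draw[very thick] (0,6.3)--(0,0)--(13,0)--(13,6.3);
\draw[dashed] (10.3,4.85)--(1.8,0.8);
\fill (10.3,4.85) circle (2pt) node[above] {$q_j$};
\fill (1.8,0.8) circle (2pt) node[above left] {$z_i$};
\node at (1.5,2.95) {block};
\node at (6.5,5.72) {slab};
\node[right] at (3.1,0.76) {wall $W_i$};
\node[above] at (3,4) {lower screen};
\node[above] at (3,4.83) {upper screen};
\node[below right] at (8.4,3.9) {pinhole $(i,j)$};
\node[right] at (13,2) {frame};
\end{tikzpicture}
\caption{The lowest storey and its slab, not to scale. The dashed line of sight exists when $v_i\in S_j$.}
\label{fig:storey}
\end{figure}

The next lemma shows in particular that the lower screen is well defined.

\begin{lemma}\label{lem:slopes}
Every segment from a point of a niche to a point of some $I_i$ has slope in $[1/11,1/9]$. Pinhole $(i,j)$ has width at least $9\eta$ and lies in the range $X_j-12\le x\le X_j-9$. Distinct pinholes are disjoint.
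\end{lemma}

\begin{proof}
Such a segment has vertical extent between $99M$ and $101M$, and horizontal extent between $1000M$ and $1020M$. This gives the slopes. The witness $q_j$ lies at height $1+t/2$ above the line $y=B$. This gives the range of the pinhole, and shows that its width is at least $\rho/(101M)\ge9\eta$.

Pinholes with different $j$ have disjoint ranges. For a fixed $j$, the segments from $q_j$ to $I_i$ cross the line $x=3$ at heights in $[i-1,\,i-2/3]$. So their directions differ for different $i$.
\end{proof}

\subsection{Stacking the storeys}

Let $c\ge4kL$ be an integer; we take $c=4kL$ except in Section \ref{sec:variants}. Put the \emph{slab} $[0,L]\times[B+2,B+3]$ on top of the storey. Take $c$ copies of the result, translated upwards by $0,\,B+3,\,\dots,\,(c-1)(B+3)$. Let $H=c(B+3)+1$, and let $P'$ be the rectangle $[-1,L+1]\times[0,H]$ with all walls, blocks, screen pieces and slabs as holes. These holes are pairwise disjoint rectangles in its interior. The \emph{frame} is the connected network
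\[
F=\bigl(\{0,L\}\times[0,H]\bigr)\cup\bigl([0,L]\times\{0\}\bigr).
\]
Finally, let $P$ be the image of $P'$ under the map $(x,y)\mapsto(x,\lambda y)$, where
\[
\lambda=\frac{1}{4k\,(2B+8+N^2)} .
\]
This map preserves visibility. We therefore keep the coordinates of $P'$ throughout, but measure all lengths in $P$. Thus horizontal lengths are unchanged, and vertical lengths are multiplied by $\lambda$.

Each storey has $\OO(M^2)$ holes, and $4kL=\OO(M^2)$. So $P$ has $\OO(M^4)$ vertices. Its coordinates are rational, and it can be constructed in polynomial time.

\section{Visibility within a storey}
\label{sec:vis}

We use the coordinates of the lowest storey. All statements hold for the other storeys by translation.

\begin{lemma}\label{lem:witness}
Let $p$ be visible from $q_j$. Then $p$ lies in the storey of $q_j$. Moreover, either $3\le x(p)\le X_j$, or $p$ lies in a lane $i$ with $v_i\in S_j$ and satisfies $x(p)\ge d_i$.
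\end{lemma}

\begin{proof}
The witness is interior to the left side of a hole, so $x(p)\le X_j$. We may assume that $p$ is outside niche $j$. Then the ray from $q_j$ towards $p$ leaves the niche through its top or bottom side. So it is vertical, or its slope has absolute value at least $t/(2\eta)=1/(200M)$.

An ascending ray is stopped by the slab within horizontal distance $200M$. A descending ray reaches the line $y=B$ within horizontal distance $201M$. In both cases it still has $x>3$. It remains to consider a ray that continues through a pinhole $(i,j')$. By Lemma \ref{lem:slopes} we have $j'\le j$.

\begin{description}
\item[Case 1: $j'=j$.] The ray is aimed at a point of $I_i$, where $W_i$ stops it. Its slope is at most $1/9$. So its part with $x\le3$ lies in lane $i$ and has $x\ge d_i$.

\item[Case 2: $j'<j$.] The pinhole is at horizontal distance at least $29$ from $q_j$, so the slope lies between $1/(200M)$ and $1/20$. On reaching $x=3$, the ray has descended by at least $5$ and at most $51M$. Its height there is strictly between $N$ and $B-1$, so the block stops it. \qedhere
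\end{description}
\end{proof}

The next two lemmas use a simple observation. Take a rectangle of width $w$ and height $u$, and a ray whose slope has absolute value at least $2u/w$. If the ray starts in the left half and heads right, or starts in the right half and heads left, then it leaves through the top or bottom side. The threshold $2u/w$ equals $1/(50M)$ for a niche, and is at most $1/(4500M)$ for a pinhole.

\begin{lemma}\label{lem:frame}
The frame sees every point of the polygon outside the right halves of the niches.
\end{lemma}

\begin{proof}
A horizontal line that does not pass through the interior of a screen meets the interior of at most one hole. Also, all holes lie in the range $0\le x\le L$. Hence every point outside the pinholes and niches sees $F$ horizontally.

The strip $B\le y\le B+1$ lies in the polygon. A segment from the left half of a pinhole to $(L,B+1)$ has slope at least $1/L$. By the observation, it leaves the pinhole through the top side, and it then stays in the strip. Symmetrically, $(0,B+1)$ sees the right half of every pinhole.

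A segment from the left half of a niche to $(L,B)$ has slope of absolute value at least $1/(30M)$. So it leaves the niche through the bottom side, and it then stays in the strip.
\end{proof}

\begin{lemma}\label{lem:niche}
If $v_i\in S_j$, then $z_i$ sees the right half of niche $j$.
\end{lemma}

\begin{proof}
Let $p$ lie in this half. The segment $pz_i$ has slope in $[1/11,1/9]$, so it leaves the niche through the bottom side.

Compare the lines $z_ip$ and $z_iq_j$. At the height of $q_j$, their horizontal distance is at most $\eta/2+11t\le\eta$. It only decreases towards $z_i$. The line $z_iq_j$ passes through the midpoint of the top side of pinhole $(i,j)$. Hence, for $B-\tau\le y\le B$, the segment $pz_i$ is within horizontal distance $\eta+11\tau\le2\eta$ of this midpoint. The pinhole has width at least $9\eta$, so the segment passes through it.

Below the lower screen, the storey has no hole with $x>3$. For $x\le3$, the segment has height between $i-1$ and $i-2/3$, so it enters neither a wall nor the block.
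\end{proof}

\section{Comparing watchman routes with group Steiner trees}
\label{sec:length}

\subsection{From a tree to a route}

\begin{lemma}\label{lem:complete}
The polygon $P$ has a connected guarding network that contains $F$ and has length at most $2c\cdot\opt$. Hence it has a watchman route of length at most $4c\cdot\opt$.
\end{lemma}

\begin{proof}
Let $T^*$ be an optimal rooted group Steiner tree. We draw $T^*$ in every storey, placing $v_i$ at $(d_i,i-1)$. The root then lies on $F$. An edge from a parent $v_p$ to its child $v_i$ is drawn as
\[
\bigl(\{a_i\}\times[p-1,\,i-1]\bigr)\ \cup\ \bigl([a_i,d_i]\times\{i-1\}\bigr).
\]
The horizontal segment runs along the top of $W_i$. The vertical segment passes the heights of the walls $W_r$ with $p<r\le i$. By the preorder numbering, each such $v_r$ is a proper descendant of $v_p$. So $a_r\ge d_p=a_i$, and the segment enters no wall.

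For each group $S_j$, choose a vertex $v_i\in S_j$ of $T^*$, and extend the drawing horizontally by $\rho/2$ to reach $z_i$. By Lemmas \ref{lem:frame} and \ref{lem:niche}, the $c$ drawings and the frame together guard $P$. They form a connected network. Each drawing has vertical length at most $\lambda N^2$, and $H\le c(B+4)$. So the total length is at most
\[
c\Bigl(\opt+\frac{k\rho}{2}\Bigr)+L+\lambda c\,(2B+8+N^2)
\le c\Bigl(\opt+\frac1{2k}+\frac1{4k}+\frac1{4k}\Bigr).
\]
By \eqref{eq:norm}, this is at most $2c\cdot\opt$.
\end{proof}

\subsection{From a route to a tree}

Let $Q$ be the part of a storey with $x\le2$ and $y\le N$. Regard the edges of $T$ as intervals, and define a map $\pi\colon Q\to T$ as follows. A point $(x,y)$ in lane $i$ is sent to the point of depth $\min(x,d_i)$ on the path from the root to $v_i$.

\begin{lemma}\label{lem:map}
The map $\pi$ is continuous and sends the side $x=0$ to the root. It sends every segment in $Q$ to a path whose length is at most the horizontal extent of the segment.
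\end{lemma}

\begin{proof}
Within one lane, $\pi$ is a $1$-Lipschitz function of $x$ whose value at $0$ is the root. Because of the wall $W_i$, lanes $i-1$ and $i$ border on each other in $Q$ only where $x\le a_i$. In preorder, the parent of $v_i$ is $v_{i-1}$ or one of its ancestors. So the paths from the root to $v_{i-1}$ and to $v_i$ coincide up to depth $a_i$, and the definitions for the two lanes agree on their common border. The claim on lengths follows by cutting the segment at these borders.
\end{proof}

The following lemma allows several components, as needed in Section \ref{sec:variants}.

\begin{lemma}\label{lem:sound}
Let $\Gamma$ be a guarding network of $P$ with at most $c/2$ connected components. Then a rooted group Steiner tree of length at most $2|\Gamma|/c$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
The storeys are disjoint, so at least $c/2$ of them contain no entire component of $\Gamma$. Among these, choose one that minimizes the length $\ell$ of the part of $\Gamma$ inside it. Then $\ell\le2|\Gamma|/c$. A path can leave this storey only at $x=0$ or $x=L$. So every point of $\Gamma$ in the storey is joined to one of these two sides by a path in $\Gamma$ within the storey.

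\begin{description}
\item[Case 1:] $\Gamma$ has a point in the storey with $2\le x\le L-1$. The path from this point has horizontal extent at least $1$. So $\ell\ge1\ge|T_0|$ by \eqref{eq:norm}, and we return $T_0$.

\item[Case 2:] $\Gamma$ has no such point. Call $v_i$ \emph{reached} if $\Gamma\cap Q$ has a point in lane $i$ with $x\ge d_i$. The network sees every witness of the storey, and $X_j\le L-1$. So Lemma \ref{lem:witness} shows that every group contains a reached vertex. We return the union $T'$ of the paths from the root to the reached vertices.

The region $Q$ is closed off above by the block and below by the floor of the storey, and $\Gamma$ avoids its side $x=2$. Hence every point of $\Gamma\cap Q$ is joined to the side $x=0$ within $\Gamma\cap Q$. By Lemma \ref{lem:map}, the set $\pi(\Gamma\cap Q)$ is connected, contains the root, and has length at most $\ell$. It also contains every reached vertex. So it contains $T'$, and $|T'|\le\ell$. \qedhere
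\end{description}
\end{proof}

\section{Reducing watchman routes to group Steiner trees}
\label{sec:converse}

In this section $P$ is any $n$-sided polygon with rational coordinates. We localize the route and move it onto a grid. This approach is due to Mitchell \cite{Mitchell}; we prove the form of it that we need. Note that if $K\subseteq P$ is a convex polygon, then its boundary sees everything that $K$ sees.

\subsection{Finding a starting point}

\begin{lemma}\label{lem:convex}
Let $D$ be a square, and let $K$ be a component of $P\cap D$ that contains no vertex of $P$. Then $K$ is convex and has at most eight sides.
\end{lemma}

\begin{proof}
Near each of its points, $K$ coincides with $D$ or with the intersection of $D$ and a half-plane. Being closed, connected and locally convex, it is convex. Its sides that are not on the boundary of $D$ are disjoint chords of $D$. They cut off different corners, so there are at most four of them.
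\end{proof}

\begin{lemma}\label{lem:start}
Suppose that $P$ has a watchman route of length $\ell>0$. Then it has one of length at most $4\ell$ through a vertex of $P$, or one of length at most $8\ell$ with at most eight edges.
\end{lemma}

\begin{proof}
Let $D$ be a square of side $2\ell$ centred at a point $z$ of the route. The route lies in one component $K$ of $P\cap D$. Suppose that $K$ contains a vertex of $P$. A shortest path in $K$ turns only at vertices of $P$, so $z$ sees a vertex in $K$. A detour to this vertex costs at most $2\sqrt2\,\ell$. If $K$ contains no vertex, then by Lemma \ref{lem:convex} its boundary is a route of the second kind.
\end{proof}

The statement that eight given points define a watchman route of length at most $\ell$ is a first-order formula over the reals. It has a constant number of variables and $\OO(n)$ polynomials of constant degree. For a fixed number of variables, quantifier elimination and the computation of sample points take polynomial time \cite{BPR}. The feasible $8$-tuples form a compact set. So a shortest watchman route with at most eight edges, if there is one, can be computed in polynomial time, with algebraic coordinates.

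\subsection{Moving the route onto a grid}

Fix a vertex $s$ of $P$, a number $\Delta>0$ and a triangulation of $P$. Divide the axis-parallel square of side $2\Delta$ centred at $s$ into closed square \emph{pixels} of side $\delta=2\Delta/n^2$. If a pixel contains no vertex of $P$, its \emph{cells} are the components of its intersection with $P$. Otherwise, its cells are its intersections with the triangles. We keep only the cells of positive area. Each pixel has $\OO(n)$ cells, and every cell is convex with perimeter at most $4\delta$.

Take the plane graph formed by the boundaries of all cells, and let $G$ be its component containing $s$. Insert a node at the midpoint of every edge of $G$. Draw all lines through two points that are nodes of $G$ or vertices of $P$. The region seen by an edge of $G$ is closed and is bounded by parts of these lines. For each open two-dimensional face $f\subseteq P$ of the arrangement, form a group from the midpoints of the edges that see $f$. This defines an unrooted planar instance $\mathcal I(s,\Delta)$ of polynomial size. A set of edges of $G$ guards $P$ exactly when their midpoints meet all groups.

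\begin{lemma}\label{lem:grid}
If some watchman route through $s$ has length at most $\Delta$, then $\mathcal I(s,\Delta)$ has a solution of length $\OO(\Delta)$. Conversely, a solution of length $w$ yields a watchman route of length $\OO(w+\Delta)$.
\end{lemma}

\begin{proof}
Cut the route into $n^2$ arcs of length at most $\delta/2$. Each arc lies in the interior of a square formed by $3\times3$ pixels. If this square contains no vertex of $P$, then by Lemma \ref{lem:convex} the arc lies in one convex component of its intersection with $P$. The arc then meets at most nine cells. The $3\times3$ squares that contain a vertex cover $\OO(n)$ pixels in total, and so $\OO(n^2)$ cells.

Thus the route meets $\OO(n^2)$ cells, of total perimeter $\OO(n^2\delta)=\OO(\Delta)$. Since the cells have disjoint interiors and the route is connected, their boundaries form a connected subgraph of $G$. Since the cells are convex, this subgraph guards $P$. A spanning tree of it, including the midpoints, is the required solution.

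For the converse, add to the solution every edge whose midpoint it contains. This at most doubles its length, unless it is a single node, in which case at most $\sqrt2\,\delta$ is added. The result is a connected guarding network.
\end{proof}

Only polynomially many values of $\Delta$ are needed. Twice the total edge length of the triangulation is an upper bound $U$ on the optimum. Suppose that $s$ does not see all of $P$, and choose a rational point $p$ of polynomial bit length that $s$ does not see. Let $u_s$ be the Euclidean distance from $s$ to the region seen by $p$. Then $u_s>0$ is a lower bound for routes through $s$, and $\log(U/u_s)$ is polynomial in the input size.

\begin{algorithm}[H]
\caption{Computing a watchman route from group Steiner trees}
\label{alg}
\begin{algorithmic}[1]
\State If some vertex sees all of $P$, return it
\State Record a shortest watchman route with at most eight edges, if one exists
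\For{each vertex $s$ and each power of two $\Delta$ with $u_s\le\Delta\le8U$}
\State If $\mathcal I(s,\Delta)$ is feasible, solve it approximately and record the route from Lemma \ref{lem:grid}
\EndFor
\State \Return the shortest recorded route
\end{algorithmic}
\end{algorithm}

All lengths in Algorithm \ref{alg} may be rounded to rationals within a factor of $2$, since this affects only the constants.

\section{Final Results}
\label{sec:final}

We now combine the two reductions.

\begin{theorem}\label{thm:transfer}
Let $\alpha\ge1$ be a nondecreasing function. The following hold both for polynomial and for quasi-polynomial running time.
\begin{enumerate}
\item[(a)] An $\alpha(n)$-approximation for watchman routes in rectangles with disjoint axis-parallel rectangular holes gives an $8\alpha(\OO((N+k)^4))$-approximation for the group Steiner problem on trees with $N$ vertices and $k$ groups.
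\item[(b)] An $\alpha(N+k)$-approximation for the group Steiner problem on planar graphs gives an $\OO(\alpha(n^{\OO(1)}))$-approximation for watchman routes in all polygons.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), run the algorithm on the polygon of Section \ref{sec:build}, which has $n=\OO((N+k)^4)$ vertices. By Lemma \ref{lem:complete}, it returns a route of length at most $4c\,\alpha(n)\opt$. Lemma \ref{lem:sound} turns this route into a group Steiner tree of length at most $8\alpha(n)\opt$.

For (b), run Algorithm \ref{alg}. A route of length zero is found in the first two lines. Otherwise, consider any watchman route of length $\ell\le U$. By Lemma \ref{lem:start}, either the second line records a route of length at most $8\ell$, or some vertex $s$ lies on a route of length at most $4\ell$. In the latter case the algorithm tries $s$ with some $\Delta\in[4\ell,8\ell)$. By Lemma \ref{lem:grid}, it then records a route of length $\OO(\alpha(n^{\OO(1)})\,\ell)$.
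\end{proof}

\begin{theorem}\label{thm:hard}
Let $\epsilon>0$ be fixed. Unless $\mathrm{NP}\subseteq\mathrm{ZTIME}(n^{\mathrm{polylog}\,n})$, no polynomial or quasi-polynomial algorithm approximates the watchman route problem within $\log^{2-\epsilon}n$. This holds even for a rectangle with disjoint axis-parallel rectangular holes.
\end{theorem}

\begin{proof}
We may assume that $\epsilon<1$. By Theorem \ref{thm:transfer}(a), such an algorithm gives the ratio $\OO(\log^{2-\epsilon}(N+k))$ for the group Steiner problem on trees. Instances of bounded size can be solved exactly. So this contradicts Theorem \ref{thm:HK}, applied with $\epsilon/2$.
\end{proof}

\begin{theorem}\label{thm:alg}
For every $n$-sided polygon with holes, a watchman route within a factor $\OO(\log^2n/\log\log n)$ of the shortest can be computed in quasi-polynomial time.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:transfer}(b) to the algorithm of Theorem \ref{thm:GLL}.
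\end{proof}

\section{Hardness for Other Kinds of Watchmen}
\label{sec:variants}

Lemma \ref{lem:sound} assumes nothing about the shape of the network. So the lower bound extends to the usual variants of the problem.

\begin{theorem}
Theorem \ref{thm:hard} also holds for each of the following objectives:
\begin{enumerate}
\item[(a)] the length of an open route, or of a tree, that guards $P$;
\item[(b)] the length of an open or closed route that guards $P$ and starts at a given point;
\item[(c)] for any fixed $m$, the total or the maximum length of $m$ routes that together guard $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $m=1$ in (a) and (b). Construct $P$ with $c=4kLm$, and use $(0,0)\in F$ as the starting point. The network of Lemma \ref{lem:complete} is a tree containing this point. So in every variant the optimum is at most $4c\cdot\opt$.

A solution of value $w$ is a guarding network of length at most $mw$ with at most $m\le c/2$ components. Lemma \ref{lem:sound} turns it into a group Steiner tree of length at most $2mw/c$. Thus the ratio $\alpha$ for any of these variants gives the ratio $8m\alpha$ for the group Steiner problem on trees. We conclude as in Theorem \ref{thm:hard}.
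\end{proof}

\section{Concluding Remarks}
\label{sec:end}

Together with Mitchell's algorithm, Theorem \ref{thm:hard} shows that $2$ is the right exponent of $\log n$ in the approximation ratio for watchman routes. It does not determine the lower-order factors, and it needs a stronger assumption than $\mathrm{P}\ne\mathrm{NP}$. Both limitations come from Theorem \ref{thm:HK}. Our reduction is deterministic and polynomial, so any sharper hardness result for the group Steiner problem on trees transfers to watchman routes.

Two algorithmic questions remain. The first is whether the ratio $\OO(\log^2n/\log\log n)$ is attainable in polynomial time. By Theorem \ref{thm:transfer}(a), this would give the same ratio for the group Steiner problem on trees. The second concerns the number $h$ of holes. Our polygons have $n=4h+4$ vertices, and the problem is solvable exactly for $h=0$. We do not know whether the ratio $\OO(\log^2(h+2))$ is attainable for all $h$.

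\end{document}
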